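\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\Nil}{\mathcal N_{\mathcal K}^{-1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\title[Rank strata and the cohomology of $BF_4$]
{Rank strata and the detection of the cohomology of $BF_4$ at the prime $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Broto proved that $H^*(BF_4;\F_3)$ is detected by elementary abelian
$3$--subgroups, and described its nil-localization as a pull-back of rings
of invariants. We give a short proof of both statements which needs no
calculation of this cohomology ring, no spectral sequence and no
computation with Steenrod operations. We pass to the subgroup
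$(SU(3)\times SU(3))/(\mathbb Z/3)$, let it act on the $3\times3$ complex
matrices, and follow a cohomology class through the Gysin sequences of the
stratification by rank.
\end{abstract}

\maketitle

\section{Introduction}

If a compact connected Lie group $G$ has no $p$--torsion in its homology,
then by Borel \cite{Borel53} the mod $p$ cohomology of $BG$ embeds in that
of the classifying space of a maximal torus. When there is torsion, the
natural substitute for the torus is the category $\cA(G)$ of elementary
abelian $p$--subgroups of $G$, with the homomorphisms induced by
conjugation in $G$. Quillen \cite{Quillen} showed that
$$q_G\colon H^*(BG;\F_p)\longrightarrow\lim_{A\in\cA(G)}H^*(BA;\F_p)$$
has nilpotent kernel, and a conjecture attributed to Adams predicted that
this kernel is zero for odd $p$.

The prediction was confirmed for $PU(3)$ by Kono and Yagita \cite{KoY}, for
$PU(p)$ by Vavpeti\v c and Viruel \cite{VV}, for $F_4$ at $3$ by Broto
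\cite{Broto}, and for $E_6$, $E_7$ at $3$ and $E_8$ at $5$ by Kameko and
Yagita \cite{KaY}. Fan \cite{Fan} has shown that it fails for $PU(p^2)$.
Broto's theorem also identifies the target of $q_{F_4}$, which is the
nil-localization of $H^*(BF_4;\F_3)$. His proof starts from Toda's
calculation \cite{Toda} of this ring and of its Steenrod operations. It then
uses Rector's description \cite{Rector} of the quotient by the radical, and
matches Toda's nine generators with Dickson and M\`ui invariants. The
detection of odd degree classes in Kameko and Mimura \cite{KM} is likewise
read off from earlier calculations of the cohomology.

Here we prove Broto's theorem without any of that input. By transfer, $F_4$
can be replaced with its subgroup
$\Gamma=(SU(3)\times SU(3))/(\mathbb Z/3)$, which acts on the $3\times3$
matrices by left and right multiplication. Take a class of least degree in
the kernel of $q_\Gamma$. We show that it vanishes on the matrices of rank
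at least $k$, for $k=3,2,1,0$ in turn. Rank three reduces to $PU(3)$, and
ranks one and zero are handled by Euler classes. In rank two the Euler
class is zero. The main point of the proof is that the obstruction there is
invariant under the Weyl group of $PU(3)$, and that this forces it to be a
boundary. The case of $PU(3)$ is an easier instance of the same argument,
with diagonal matrices.

Several ingredients are borrowed. Stratifying a representation to study a
classifying space is the method of Vezzosi \cite{Vezzosi} and Vistoli
\cite{Vistoli}, who apply it to $PGL_p$ and to groups of monomial matrices.
Our use of Euler classes follows Atiyah and Bott \cite{AB} in rank one and
Duflot \cite{Duflot} in rank zero. The passage from $PU(3)$ to a monomial
subgroup of $SU(3)$ is the one in \cite[Section~2]{VV}, and $\Gamma$ is
familiar from the $3$--local study of $BF_4$ (see Viruel \cite{Viruel}).

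Section two proves detection for $\Gamma$. In section three we deduce it
for $F_4$ and identify the nil-localization.

\section{The rank stratification of $M_3(\C)$}

From now on cohomology has coefficients in $\F_3$. For a compact Lie group
$K$ and a $K$--space $X$ we write $H^*_K(X)=H^*(EK\times_KX)$, so that
$H^*_K(K/L)=H^*(BL)$. A class of $H^*(BK)$ \emph{vanishes on} a subgroup
$L$, or on a $K$--space $X$, if its image in $H^*(BL)$, or in $H^*_K(X)$,
is zero. We use two standard tools.

\smallskip
\emph{Transfer} (Becker and Gottlieb \cite{BG}). If the Euler
characteristic $\chi(K/L)$ is prime to $3$, then $H^*(BK)\to H^*(BL)$ is
injective. For connected groups of equal rank, $\chi(K/L)$ is the quotient
of the orders of their Weyl groups.

\smallskip
\emph{The Gysin sequence.} Let $K$ act by holomorphic maps on a complex
manifold $U$, and let $i\colon Y\to U$ be the inclusion of a closed
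invariant complex submanifold of codimension $d$. There is an exact
sequence of $H^*(BK)$--modules
$$H^{*-1}_K(U\setminus Y)\xrightarrow{\ \partial\ }H^{*-2d}_K(Y)
\xrightarrow{\ i_*\ }H^*_K(U)\longrightarrow H^*_K(U\setminus Y),$$
and $i^*i_*$ is multiplication by the equivariant Euler class of the normal
bundle. The sequence is natural for restriction to subgroups and for
equivariant holomorphic maps transverse to $Y$.

\smallskip
Put $\omega=e^{2\pi\sqrt{-1}/3}$ and
$\Gamma=(SU(3)\times SU(3))/\langle(\omega,\omega)\rangle$. We write
$[g,h]$ for the elements of $\Gamma$, and $\bar g=[g,g]$. The centre $Z$ of
$\Gamma$ is generated by $z=[\omega,1]$. The elements $\bar g$ form a
subgroup $P\cong PU(3)$, and $[g,h]\mapsto\bar h$ is a retraction of
$\Gamma$ onto $P$. The pairs of diagonal matrices form a maximal torus
$$T=T_0\times S,\qquad T_0=\{[t,1]\mid t\text{ diagonal}\},\qquad S=T\cap P.$$
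Let $a=\diag(1,\omega,\omega^2)$, and let $b$ be the cyclic permutation
matrix with $ab=\omega ba$. Set
$$V_3=\langle z,\bar a,\bar b\rangle\cong(\mathbb Z/3)^3,\qquad
N=T_0\rtimes\langle\bar b\rangle.$$

The group $\Gamma$ acts on $M=M_3(\C)$ by $[g,h]\cdot m=gmh^{-1}$,
preserving rank and determinant. The subspace $D$ of diagonal matrices is
preserved by $N$ and by $T$, and is fixed pointwise by $S$. We treat two
cases together:
$$(K,X)=(\Gamma,M)\qquad\text{or}\qquad(K,X)=(N,D).$$
Let $X_k$ and $X_{\ge k}$ consist of the matrices in $X$ of rank $k$ and of
rank at least $k$. Then $X_k$ is a closed submanifold of the open set
$X_{\ge k}$. Shrinking or stretching the non-zero singular values to $1$
gives an equivariant deformation retraction of $X_k$ onto the partial
isometries in it. For $k=3$ these form $X\cap U(3)$. For $k=1,2$ they form a
single $K$--orbit, that of
$$J_1=\diag(1,0,0)\qquad\text{or}\qquad J_2=\diag(1,1,0),$$
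since the last coordinate is free to correct determinants.

The invariant function $\det\colon X_{\ge2}\to\C$ is transverse to $0$, and
its zero set is $X_2$. Let $\theta\in H^1_K(X_3)$ be the pull-back of the
standard generator of $H^1(\C^*)$. By naturality, in the Gysin sequence of
$X_2\subset X_{\ge2}$ we have
\begin{equation}\label{residue}
\partial\theta=\pm1,\qquad\text{and hence}\qquad i_*(1)=0.
\end{equation}

Let $I_K\subset H^*(BK)$ be the ideal of classes that vanish on both
$K\cap T$ and $K\cap V_3$. We want to show that $I_K=0$. The first lemma
deals with every rank but two.

\begin{lem}\label{ranks}
In both cases the following hold.
\begin{enumerate}
\item A class of $H^*(BK)$ that vanishes on $Z\times(K\cap P)$ vanishes on
$X_3$.
\item If every class of $I_K$ vanishes on $X_{\ge2}$, then $I_K=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $K$ acts transitively on $X\cap U(3)$ modulo scalars. The
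class of the identity matrix is fixed by $[g,h]$ exactly when $gh^{-1}$ is a
scalar, that is, when $[g,h]\in Z\times P$. So $X_3$ maps equivariantly to
$K/(Z\times(K\cap P))$.

(2) Let $L$ be the stabilizer of $J_1$, so that $H^*_K(X_1)=H^*(BL)$. If
$K=N$, then $L$ is the circle
$$\Lambda=\{[\diag(1,\lambda,\lambda^{-1}),1]\mid|\lambda|=1\}.$$
If $K=\Gamma$, then
$L\cong\{(g,h)\in U(2)^2\mid\det g=\det h\}/\langle(\omega,\omega)\rangle$,
a connected group with Weyl group of order $4$. In both cases $L\cap T$ is
a maximal torus of $L$ containing $\Lambda$, and by transfer $H^*(BL)$
embeds in $H^*(B(L\cap T))$. Hence $H^*(BL)$ is a domain, and the classes
of $I_K$ vanish on $L$. The normal space to $X_1$ at $J_1$ is the lower
right $2\times2$ block of $X$, on which $\Lambda$ acts with weights $\pm1$.
Its Euler class $e_1\in H^*(BL)$ is therefore non-zero.

Let $x\in I_K$. As $x$ vanishes on $X_{\ge2}$, its image in
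$H^*_K(X_{\ge1})$ is $i_*y$ for some $y\in H^*(BL)$. Then $e_1y=x|_L=0$, so
$y=0$ and $x$ vanishes on $X_{\ge1}=X\setminus\{0\}$. The Gysin sequence of
$\{0\}\subset X$ now gives $x=e_0x'$, where $e_0\in H^*(BK)$ is the Euler
class of the representation $X$.

Let $A$ be $K\cap T$ or $K\cap V_3$. The ring $H^*(BA)$ is free over the
polynomial subring generated by the Euler classes of the characters of $A$,
and $e_0|_A$ lies in this subring. It is non-zero, because $z\in A$ acts on
$X$ as the scalar $\omega$, so that $e_0|_Z\ne0$. Thus $e_0|_A$ is not a
zero divisor, and $x'\in I_K$. We have shown that $I_K=e_0I_K$. Since $e_0$
has positive degree, $I_K=0$.
\end{proof}

We need two facts about $P\cong PU(3)$, whose Weyl group $N_P(S)/S$ is the
symmetric group $\Sigma_3$. Both are known (see \cite{KoY} and \cite{KM}),
and both have short proofs.

\begin{lem}\label{pu3}\leavevmode
\begin{enumerate}
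\item A class of $H^*(BP)$ that vanishes on $S$ and on
$\langle\bar a,\bar b\rangle$ is zero.
\item The restriction $H^*(BP)\to H^*(BS)^{\Sigma_3}$ is onto.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We first show that $I_N=0$. Since
$Z\times(N\cap P)=\langle z,\bar b\rangle=N\cap V_3$, a class of $I_N$
vanishes on $D_3$ by Lemma~\ref{ranks}(1). The stabilizer of $J_2$ in $N$ is
trivial, so $H^*_N(D_2)=\F_3\cdot1$, and $i_*=0$ by \eqref{residue}. Hence
the class vanishes on $D_{\ge2}$, and Lemma~\ref{ranks}(2) gives $I_N=0$.

The homomorphism $S\to T_0$, $\bar t\mapsto[tbt^{-1}b^{-1},1]$, is
injective, because a diagonal matrix commuting with $b$ is scalar. So it is
an isomorphism of $2$--tori. It commutes with conjugation by $\bar b$ and
sends $\bar a$ to $z$. It therefore extends to an isomorphism of
$N'=S\rtimes\langle\bar b\rangle\subset P$ with $N$, which takes $S$ to
$N\cap T$ and $\langle\bar a,\bar b\rangle$ to $N\cap V_3$. A class as in
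the statement thus vanishes on $N'$. As $\chi(P/N')=\chi(P/S)/3=2$, it is
zero.

(2) We have $H^*(BS)=\F_3[\alpha,\beta]$, where $\alpha$, $\beta$ are the
simple roots. Modulo $3$ the class $\delta=\alpha-\beta$ is invariant, and
so is $\Delta=\alpha^2\beta^2(\alpha+\beta)^2$. Write a homogeneous
invariant as $f(\alpha,\delta)$. The reflection in $\alpha$ shows that $f$
is even in $\alpha$. So the invariant $f(\alpha,\delta)-f(0,\delta)$ is
divisible by $\alpha^2$, hence by the square of each root, hence by
$\Delta$. By induction on the degree,
$H^*(BS)^{\Sigma_3}=\F_3[\delta,\Delta]$.

Up to sign, $\Delta$ is the restriction of the sixth Chern class of the
complexified adjoint representation. Since $\pi_1S\to\pi_1P=\mathbb Z/3$ is
onto, the line $H^2(BP)=\Hom(\pi_1P,\F_3)$ embeds in
$H^2(BS)=\Hom(\pi_1S,\F_3)$. Its image consists of invariants, so it is
spanned by $\delta$.
\end{proof}

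\begin{prop}\label{gamma}
The restriction $H^*(B\Gamma)\to H^*(BT)\times H^*(BV_3)$ is injective.
\end{prop}

\begin{proof}
Let $x\in I_\Gamma$. By Lemma~\ref{ranks}(2) it is enough to show that $x$
vanishes on $M_{\ge2}$. It vanishes on $Z\times S\subset T$ and on
$Z\times\langle\bar a,\bar b\rangle=V_3$, hence on $Z\times P$ by
Lemma~\ref{pu3}(1) and the K\"unneth formula, hence on $M_3$ by
Lemma~\ref{ranks}(1). So its image in $H^*_\Gamma(M_{\ge2})$ is $i_*y$ for
some $y\in H^*_\Gamma(M_2)$.

Each point $d\in D_2$ is fixed by $S$, and restriction of $y$ to it gives a
class $y_d\in H^*(BS)$. The stabilizer of $J_2$ in $\Gamma$ is
$\{\bar g\mid g\in S(U(2)\times U(1))\}$, which is connected, with maximal
torus $S$ and Weyl group of order $2$. By transfer, $y$ is determined by
$y_{J_2}$.

We claim that $y_{J_2}$ is invariant under all of $\Sigma_3$. Restrict to the
group $T$ and to the submanifold $D_{\ge2}$, which is transverse to $M_2$.
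Since $x$ vanishes on $T$, the restriction $y'\in H^*_T(D_2)$ of $y$
satisfies $i_*y'=0$. Thus $y'$ is in the image of
$$\partial\colon H^*_T(D_3)\longrightarrow H^{*-1}_T(D_2).$$
On $D_3$ the factor $S$ of $T$ acts trivially, the factor $T_0$ acts freely,
and $\det\colon D_3/T_0\to\C^*$ is a homotopy equivalence. Hence
$H^*_T(D_3)=H^*(BS)\otimes H^*(\C^*)$ is generated over $H^*(BT)$ by $1$ and
$\theta$. As $\partial1=0$ and $\partial\theta=\pm1$, we get $y'=u\cdot1$
with $u\in H^*(BT)$. So $y_d=u|_S$ does not depend on $d\in D_2$. On the
other hand, an element $n\in N_P(S)$ preserves $D_2$, and conjugation by
$n$ takes $y_d$ to $y_{n\cdot d}$, because $y$ is a $\Gamma$--equivariant
class. This proves the claim.

By Lemma~\ref{pu3}(2), $y_{J_2}$ extends to $BP$. Through the retraction
$\Gamma\to P$ it extends further to a class $v\in H^*(B\Gamma)$. The classes
$y$ and $v\cdot1$ have the same restriction to $J_2$, so they are equal. By
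\eqref{residue}, $i_*y=v\cdot i_*(1)=0$.
\end{proof}

\section{On the Quillen map of $F_4$ at the prime $3$}

We recall two classical facts. The first holds for every compact Lie group
$G$: the nil-localization
$$\mu\colon H^*(BG)\longrightarrow\Nil\bigl(H^*(BG)\bigr),$$
in the category $\mathcal K$ of unstable algebras, is Quillen's map $q_G$.
Indeed, $q_G$ is a nil-equivalence by Quillen's theorem, and its target is
nil-closed, being a limit of the nil-closed algebras $H^*(BA)$ (see
\cite{Quillen} and Henn, Lannes and Schwartz \cite{HLS}).

The second is that $F_4$ has exactly one conjugacy class of elements of
order $3$ whose centralizer has finite centre, and that this centralizer is
isomorphic to $\Gamma$. (Centralizers of elements are connected by Borel
\cite{Borel61}. The classes with semisimple centralizer are those of the
vertices of the fundamental alcove, of orders $1,2,3,4,2$. See Borel and de
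Siebenthal \cite{BdS}, and Yokota \cite[Section~2.12]{Yokota} for an
explicit isomorphism.)

We thus identify $\Gamma$ with $C_{F_4}(z)$. Then $T$ is a maximal torus of
$F_4$, the Weyl group $W(F_4)$ has order $1152$, and
\begin{equation}\label{euler}
\chi(F_4/\Gamma)=1152/36=32.
\end{equation}
Let $V_4=\{t\in T\mid t^3=1\}$ and
$V_2=V_3\cap V_4=\langle z,\bar a\rangle$.

\begin{thm}[Broto \cite{Broto}]\label{main}
The restriction maps form a pull-back diagram of unstable algebras
$$\xymatrix{
\Nil\bigl(H^*(BF_4;\F_3)\bigr)\ar[r]\ar[d]&
H^*(BV_3;\F_3)^{SL_3(\F_3)}\ar[d]\\
H^*(BV_4;\F_3)^{W(F_4)}\ar[r]&H^*(BV_2;\F_3)^{GL_2(\F_3)}}$$
and $\mu\colon H^*(BF_4;\F_3)\to\Nil\bigl(H^*(BF_4;\F_3)\bigr)$ is injective.
\end{thm}

For the diagram we need the elementary abelian $3$--subgroups of $F_4$.
They are well known (see Rector \cite{Rector} and Griess \cite{Griess}). We
derive them from $\Gamma$, so that nothing depends on Toda's calculation.

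\begin{lem}\label{subgroups}\leavevmode
\begin{enumerate}
\item In $\Gamma$, and also in $F_4$, every elementary abelian $3$--subgroup
is conjugate to a subgroup of $V_4$ or of $V_3$.
\item $V_3$ is its own centralizer in $F_4$. In particular it lies in no
torus.
\item The automorphisms of $V_3$ induced by conjugation in $F_4$ form the
group $SL(V_3)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\gamma=[g,h]$ and $\gamma'=[g',h']$ commute, then
$$\kappa(\gamma,\gamma')=gg'g^{-1}g'^{-1}=hh'h^{-1}h'^{-1}$$
is a power of $\omega$. It is multiplicative in each variable and invariant
under conjugation in $\Gamma$, and $\kappa(\bar a,\bar b)=\omega$. Suppose
that $\gamma$ commutes with $\bar a$ and $\bar b$. After multiplying it by
an element of $\langle\bar a,\bar b\rangle$ we may assume
$\kappa(\gamma,\bar a)=\kappa(\gamma,\bar b)=1$. Then $g$ and $h$ commute
with $a$ and $b$, so they are scalars. Thus $C_\Gamma(\bar a,\bar b)=V_3$,
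which is (2) because $\Gamma=C_{F_4}(z)$.

Let $A\subset\Gamma$ be an elementary abelian $3$--subgroup. If $\kappa$ is
trivial on $A$, simultaneous diagonalization conjugates $A$ into $T$, hence
into $V_4$. Otherwise choose $\gamma,\gamma'\in A$ with
$\kappa(\gamma,\gamma')=\omega$. Then $g'$ takes the $\lambda$--eigenspace of
$g$ to the $\omega\lambda$--eigenspace, and since $\det g=1$ the eigenvalues
of $g$ are $1,\omega,\omega^2$. If $w$ is a unit vector fixed by $g$, then in
the orthonormal basis $w,g'w,g'^2w$ the matrices of $g$ and $g'$ are $a$ and
$b$, as $\det g'=1$. The same applies to $h$ and $h'$. After conjugation we
therefore have $\gamma=\bar a$, $\gamma'=\bar b$, and
$A\subset C_\Gamma(\bar a,\bar b)=V_3$. By \eqref{euler}, any finite
$3$--subgroup of $F_4$ fixes a point of $F_4/\Gamma$, so it is conjugate into
$\Gamma$. This proves (1).

Let $W'$ be the group of automorphisms in (3), and let $1\ne v\in V_3$. By
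(2), the centre of $C_{F_4}(v)$ lies in $V_3$ and so is finite. Hence some
conjugation in $F_4$ takes $v$ to $z$. It takes $V_3$ into $\Gamma$, and by
(1) and (2) a further conjugation in $\Gamma$ returns the image to $V_3$.
So $W'$ is transitive on $V_3\setminus\{1\}$. Conjugation by $[a,1]$ and by
$[b,1]$ generates all the transvections of $V_3$ in the direction of $z$.
By transitivity $W'$ contains all transvections, and hence $SL(V_3)$.
Finally, an element of $W'$ that fixes $z$ is induced by $\Gamma$. It
preserves the non-zero alternating form $\kappa$ on $V_3/Z$, so it has
determinant $1$. As $SL(V_3)$ is already transitive on $V_3\setminus\{1\}$,
we get $W'=SL(V_3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Consider the restrictions
$$H^*(BF_4)\longrightarrow H^*(B\Gamma)\longrightarrow
H^*(BT)\times H^*(BV_3)\longrightarrow H^*(BV_4)\times H^*(BV_3).$$
The first is injective by transfer and \eqref{euler}, the second by
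Proposition~\ref{gamma}, and the third because $H^*(BT)$ is the polynomial
part of $H^*(BV_4)$. The composite factors through $\mu=q_{F_4}$, so $\mu$ is
injective.

It remains to compute the limit over $\cA(F_4)$. We use two observations
about this category.
\begin{enumerate}
\item[(a)] \emph{Two morphisms $f,f'\colon A\to V_4$ differ by an element of
$W(F_4)$.} Indeed, if $f'=gfg^{-1}$, then $T$ and $gTg^{-1}$ are maximal tori
of the centralizer of $f'(A)$. So we can multiply $g$ by an element of that
centralizer to make it normalize $T$.
\item[(b)] \emph{Two morphisms $A\to V_3$ differ by an element of
$SL(V_3)$.} This is Lemma~\ref{subgroups}(3) if $A$ has rank $3$, and linear
algebra otherwise.
\end{enumerate}
Every automorphism of $V_2$ extends to an element of $SL(V_3)$. It is
therefore induced by conjugation in $F_4$, and by (a) it extends to an
element of $W(F_4)$. So both restrictions to $V_2$ in the diagram land in
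the invariants of $GL_2(\F_3)$, and the limit maps to the pull-back. This
map is injective by Lemma~\ref{subgroups}(1).

To see that it is onto, let $x_4\in H^*(BV_4)$ and $x_3\in H^*(BV_3)$ be
invariant classes that agree on $V_2$. For each $A$ choose a morphism
$f\colon A\to V_j$ with $j\in\{3,4\}$, and put $x_A=f^*x_j$. By (a) and (b),
two choices with the same $j$ give the same class. If both values of $j$
are possible, then $A$ has rank at most $2$ by Lemma~\ref{subgroups}(2).
Using $SL(V_3)$ we then find a morphism $A\to V_2$, which serves for both
values of $j$, and the two classes agree because $x_3|_{V_2}=x_4|_{V_2}$.
Thus $x_A$ is independent of all choices. The family $(x_A)$ is consequently
an element of the limit, and it maps to $(x_4,x_3)$.
\end{proof}

\end{document}
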